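\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Po}{\mathsf{Po}}

\title{A short proof of the scaling limit of the Hamiltonian completion number in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, write $\mu(G)$ for the least number of new edges needed to create a Hamilton cycle. Alon and Anastos proved that if $G\sim G(n,d/n)$ and $20\le d\le 0.4\log n$, then with high probability $\mu(G)=(1+o(1))f(d)n$, for a function $f$ whose expansion they computed up to an error of $O(d^{15}e^{-4d})$.

We give a short proof of this theorem. For bounded $d$ we replace $\mu$ by a linear programming relaxation, and for growing $d$ we apply P\'osa rotations to the join of $G$ with a clique. The proof covers all $d$ below the Hamiltonicity threshold, and reduces the error in the expansion to $O(d^{8}e^{-4d})$.
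\end{abstract}

\section{Introduction}\label{sec:intro}

The appearance of a Hamilton cycle is one of the best understood phenomena in the binomial random graph $G(n,p)$. Koml\'os and Szemer\'edi \cite{KS} and Bollob\'as \cite{Bol} showed that $G(n,p)$ is Hamiltonian with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$. Logarithms are natural.} if $np-\log n-\log\log n\to\infty$, and non-Hamiltonian with high probability if this expression tends to $-\infty$. In the second case one may ask how many edges are missing.

\begin{defin}
For a graph $G$ on at least three vertices, the \emph{completion number} $\mu(G)$ is the smallest size of a set $F$ of vertex pairs for which $G\cup F$ is Hamiltonian.
\end{defin}

For $k\ge1$, we have $\mu(G)\le k$ exactly when $V(G)$ can be partitioned into at most $k$ paths, single vertices being allowed as paths. Also, if $G$ has $n_i$ vertices of degree $i$, then $\mu(G)\ge n_0+\frac12n_1$.

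Gamarnik and Sviridenko \cite{GS} found the asymptotics of $\mu(G(n,d/n))$ for constant $d<1$. For large constant $d$, Alon and Krivelevich \cite{AK} showed that it is typically $(1\pm\varepsilon)\frac12de^{-d}n$, where $\varepsilon\to0$ as $d\to\infty$. Alon and Anastos \cite[Theorem 1]{AA} then proved the theorem below in the range $20\le np\le0.4\log n$, with error term $O(d^{15}e^{-4d})$. Our purpose is to give a simpler proof of their result, which also yields the following stronger form.

\begin{thm}\label{thm:main}
There is a continuous function $f:[0,\infty)\to(0,1]$, satisfying
\begin{equation}\label{eq:expansion}
f(d)=\frac12de^{-d}+e^{-d}+\left(\frac1{12}d^6+\frac14d^5+\frac14d^4+\frac1{12}d^3\right)e^{-3d}+O\left(d^8e^{-4d}\right)
\end{equation}
for $d\ge1$, with the following property. If $d=d(n)=np$ satisfies $d-\log n-\log\log n\to-\infty$ and $G\sim G(n,p)$, then with high probability $\mu(G)=(1+o(1))f(d)n$.
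\end{thm}

The proof in \cite{AA} goes through the strong $4$-core of Anastos and Frieze \cite{AF,Ana}. It uses a theorem from \cite{Ana} that finds Hamilton cycles through a prescribed matching in this core and its border. It then approximates the core locally and analyses the path covers of the components left outside. We need none of these steps, because the two ends of the range can be treated separately.

When $d$ is bounded, an error of $o(n)$ is harmless. A typical graph has only $o(n)$ disjoint cycles, so we may allow cycles as well as paths, and even fractional edges. What remains is a linear program. Gradient descent solves it locally, which shows that $f$ exists. Its dual is a maximum over vertex sets, and the set of vertices of degree at most $2$ already gives all the displayed terms of \eqref{eq:expansion}.

When $d\to\infty$, only the first term of \eqref{eq:expansion} matters. We add $k\approx\frac12de^{-d}n$ vertices adjacent to everything, and find a Hamilton cycle by rotations and sprinkling. The key point is that each added vertex counts twice in P\'osa's inequality. As a result, vertices of small degree need no special treatment.

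Several ingredients come from earlier work. Gamarnik \cite{Gam} used linear programming and local convergence to prove that the $b$-matching number of $G(n,d/n)$ has a scaling limit, and Salez \cite{Sal} computed this limit. Bai, Wu and Yan \cite{BWY} recently used subgraphs of maximum degree $2$ to obtain the scaling limit of the longest cycle for every constant $d$. Local algorithms for flows appear in \cite{CP}; ours is the textbook projected subgradient method \cite[Section 3.1]{Bub}. The duality and rounding in Lemma~\ref{lem:frac} are classical in matching theory (see \cite{Sch}). Rotations are due to P\'osa \cite{Pos}. Joining a clique to measure the distance from Hamiltonicity was studied by Nenadov, Sudakov and Wagner \cite{NSW}, and its equivalence with $\mu$ is noted in \cite{AK}. Finally, the spanning tree count in Lemma~\ref{lem:count} is of the kind used in \cite{AA} for the components outside the core.

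\paragraph{Paper structure} Section~\ref{sec:prelim} fixes notation and lists the standard facts that we use. Section~\ref{sec:frac} deals with the linear program, and Section~\ref{sec:expand} with expansion and rotations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

Throughout, $G=(V,E)$ has $n\ge3$ vertices. For $S\subseteq V$, let $\deg(v,S)$ be the number of neighbours of $v$ in $S$, and let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$. For $S,U\subseteq V$, not necessarily disjoint, put $e(S,U)=\sum_{u\in U}\deg(u,S)$, so that $e(S,U)=e(U,S)$. The maximum number of vertex disjoint cycles in $G$ is $\tau(G)$. The graph $G*K_k$ is obtained from $G$ by adding $k$ vertices, each adjacent to all other vertices. We write $a^+=\max\{a,0\}$, and $\Po(\lambda)$ for a Poisson variable of mean $\lambda$. Constants implicit in $O(\cdot)$ are absolute, and we fix $\alpha=1/100$.

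A function $\phi(G,v)$ is \emph{local} if, for some fixed $r$, it depends only on the isomorphism type of the ball of radius $r$ rooted at $v$, and $0\le\phi(G,v)\le\deg(v)+2$.

\subsection*{Auxiliary results}

The first fact is the local convergence of $G(n,d/n)$. The bound $\deg(v)+2$ supplies uniform integrability.

\begin{lemma}[Local limit, see {\cite[Chapter 2]{Hof}}]\label{lem:limit}
Fix $d\ge0$, let $G\sim G(n,d/n)$, and let $\mathcal T$ be the Galton--Watson tree with root $o$ and offspring distribution $\Po(d)$. If $\phi$ is local, then $\frac1n\E\sum_{v}\phi(G,v)\to\E\,\phi(\mathcal T,o)$.
\end{lemma}

\begin{lemma}[Long paths \cite{AKS}; see \cite{Kri} for a short proof]\label{lem:path}
If $np\to\infty$, then with high probability $G(n,p)$ contains a path on $n-o(n)$ vertices.
\end{lemma}

\begin{lemma}[Vertices of degree one]\label{lem:leaves}
If $d=np\to\infty$ and $nde^{-d}\to\infty$, then with high probability $n_1(G(n,p))=(1+o(1))nde^{-d}$.
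\end{lemma}

Indeed, here $d=O(\log n)$, so $\E n_1=n(n-1)p(1-p)^{n-2}=(1+o(1))nde^{-d}$. Since $\E[n_1(n_1-1)]\le\E n_1+(\E n_1)^2/(1-p)$, Chebyshev's inequality applies.

Lastly, adding an edge lowers $\mu$ by $0$ or $1$. The Efron--Stein inequality \cite[Section 3.1]{BLM} and the monotone coupling therefore give
\begin{equation}\label{eq:lip}
\operatorname{Var}\mu(G(n,p))\le\tbinom n2p,\qquad
\left|\E\mu(G(n,p))-\E\mu(G(n,p'))\right|\le\tbinom n2|p-p'|.
\end{equation}

\section{The fractional completion number}\label{sec:frac}

\begin{defin}
For edge weights $x\in[0,1]^E$, let $x(v)=\sum_{e\ni v}x_e$ and $\Phi(x)=\sum_{v\in V}|x(v)-2|$. The \emph{fractional completion number} of $G$ is $\mu^*(G)=\frac12\min_x\Phi(x)$.
\end{defin}

The dual problem is to maximise, over $S\subseteq V$, the quantity
\begin{equation}\label{eq:h}
h(S)=2|S|-\sum_{u\in V}\min\{2,\deg(u,S)\}
=\sum_{v\in S}(2-\deg(v))+\sum_{u\in V}(\deg(u,S)-2)^+.
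\end{equation}
The first expression shows that
\begin{equation}\label{eq:g}
h(S)=\max_{U\subseteq V}g(S,U),\qquad\text{where}\quad g(S,U)=2|S|+2|U|-2n-e(S,U)=g(U,S).
\end{equation}

\begin{lemma}\label{lem:frac}
Every graph $G$ satisfies $2\mu^*(G)=\max_S h(S)$ and $\mu^*(G)\le\mu(G)\le\mu^*(G)+2\tau(G)$.
\end{lemma}

\begin{proof}
For any $x$ and $S$,
\[
2|S|-\sum_{v\in V}(2-x(v))^+\le\sum_{v\in S}x(v)\le\sum_{u\in V}\min\{x(u),\deg(u,S)\}
\le\sum_{u\in V}\Big(\min\{2,\deg(u,S)\}+(x(u)-2)^+\Big),
\]
so $h(S)\le\Phi(x)$. For the converse, form a network with two copies $v',v''$ of each vertex. It has arcs of capacity $2$ from the source to each $v'$ and from each $v''$ to the sink, and arcs $u'v''$ and $v'u''$ of capacity $1$ for each edge $uv$. The cut whose source side contains $\{v':v\in S\}\cup\{u'':u\notin U\}$ and no other copies has capacity $2n-g(S,U)$. By the max-flow min-cut theorem there is an integral flow of value $2n-\max h$. Let $x_{uv}\in\{0,\frac12,1\}$ be the average of its values on $u'v''$ and $v'u''$. Then $x(v)\le2$ for all $v$, and $\Phi(x)=2n-\sum_vx(v)=\max h$. Hence $2\mu^*=\max h$ and $\sum_ex_e=n-\mu^*$.

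We now round this $x$. Consider a component of the graph formed by the edges of weight $\frac12$.
\begin{itemize}
\item If it has vertices of odd degree, split its edges into open trails so that the ends are exactly these vertices, each used once. Round alternately up and down along each trail, starting with up. The total weight does not drop. The value $x(v)$ changes only at the ends, by $\frac12$, and there it was at most $\frac32$.
\item Otherwise, round alternately along an Euler tour, starting with down. No $x(v)$ grows, and the total weight drops by at most $\frac12$. Such a component contains a cycle, so there are at most $\tau$ of them.
\end{itemize}
We obtain a spanning subgraph with maximum degree at most $2$ and at least $n-\mu^*-\tau$ edges. Deleting one edge from each of its cycles partitions $V$ into at most $\mu^*+2\tau$ paths, so $\mu\le\mu^*+2\tau$.

Finally, take a Hamilton cycle in an optimal completion of $G$. The indicator $y$ of its edges in $G$ has $\Phi(y)\le2\mu$, so $\mu^*\le\mu$.
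\end{proof}

\begin{lemma}\label{lem:local}
For every integer $r\ge1$ there is a local function $\phi_r$ such that every graph $G$ satisfies
\[
0\le\sum_{v\in V}\phi_r(G,v)-2\mu^*(G)\le\frac{3|E|}{\sqrt r}.
\]
\end{lemma}

\begin{proof}
Let $\eta=1/\sqrt r$ and $x^0=0$. Given $x^t$, put $\sigma_v=\operatorname{sgn}(x^t(v)-2)$ and $\gamma_{uv}=\sigma_u+\sigma_v$, and let $x^{t+1}_{uv}$ be the point of $[0,1]$ nearest to $x^t_{uv}-\eta\gamma_{uv}$. By induction, the weights $x^t_e$ of the edges at $v$ are determined by the ball of radius $t+1$ around $v$. Thus $\phi_r(G,v)=\frac1r\sum_{t=0}^{r-1}|x^t(v)-2|$ is local, and its sum over $v$ is $\frac1r\sum_{t=0}^{r-1}\Phi(x^t)\ge2\mu^*$.

Let $y$ minimise $\Phi$. At step $t$ we have
\[
2\mu^*=\Phi(y)\ge\sum_v\sigma_v(y(v)-2)=\Phi(x^t)-\langle\gamma,x^t-y\rangle .
\]
Moving a coordinate into $[0,1]$ does not take it further from $y$, so in the Euclidean norm
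\[
\|x^{t+1}-y\|^2\le\|x^t-y-\eta\gamma\|^2\le\|x^t-y\|^2-2\eta\left(\Phi(x^t)-2\mu^*\right)+4\eta^2|E|.
\]
Summing over $t<r$ and using $\|y\|^2\le|E|$ gives $2\eta\sum_{t<r}(\Phi(x^t)-2\mu^*)\le5|E|$. Now divide by $2\eta r=2\sqrt r$.
\end{proof}

\section{Non-expanding sets and boosters}\label{sec:expand}

Call a non-empty set $S\subseteq V$ \emph{linked} if it becomes connected when we join every two of its vertices that are at distance at most $2$ in $G$. Any set $S$ is partitioned by its maximal linked subsets, which we call its \emph{clusters}. Different clusters are non-adjacent and have no common neighbour. Hence both $h(S)$ and $2|S|-|N(S)|$ are additive over the clusters of $S$.

Let $Y_s$ be the number of linked sets $S$ with $|S|=s$ and $|N(S)|<2s$.

\begin{lemma}\label{lem:count}
There is a constant $d_0$ such that if $G\sim G(n,d/n)$ with $d\ge d_0$, then $\E Y_s\le ne^{-0.9ds}$ for all $1\le s\le\alpha n$.
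\end{lemma}

\begin{proof}
If $S$ is counted by $Y_s$, then $W=S\cup N(S)$ has $m<3s$ vertices and spans a tree, and there are no edges between $S$ and $V\setminus W$. Choosing $W$, the set $S\subseteq W$ and the tree, we get
\[
\E Y_s\le\sum_{m=s}^{3s}\binom nm2^mm^{m-2}\left(\frac dn\right)^{m-1}e^{-ds(1-3\alpha)}
\le\sum_{m=s}^{3s}\frac{n}{dm^2}(2ed)^me^{-0.97ds}
\le n\left((2ed)^3e^{-0.97d}\right)^s.
\]
For large $d$ this is at most $ne^{-0.9ds}$.
\end{proof}

A \emph{booster} of a non-Hamiltonian graph is a pair of vertices whose addition as an edge creates a Hamilton cycle or increases the length of a longest path.

\begin{lemma}\label{lem:boost}
Let $k\ge1$, and suppose that
\begin{equation}\label{eq:cond}
2|S|-|N(S)|<2k\qquad\text{for all }S\subseteq V\text{ with }|S|\le\alpha n.
\end{equation}
Then $G*K_k$ is Hamiltonian or has at least $\alpha^2n^2/2$ boosters contained in $V$.
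\end{lemma}

\begin{proof}
Suppose that $\Gamma=G*K_k$ is not Hamiltonian, and let $K$ be the set of added vertices. Joining the two ends of a longest path of $\Gamma$ closes a cycle. As $\Gamma$ is connected, this cycle is Hamiltonian or extends to a longer path. So the two ends form a booster. In particular they are non-adjacent in $\Gamma$, and hence lie in $V$. Note also that a longest path contains all neighbours of its ends, and therefore contains $K$.

If $(u_0,\dots,u_m)$ is a longest path and $u_i$ is adjacent to $u_m$, the \emph{rotation at $u_i$} produces the longest path $(u_0,\dots,u_i,u_m,u_{m-1},\dots,u_{i+1})$. We allow $i=m-1$, which changes nothing. Fix a longest path $P$ with first vertex $v$, and let $S\subseteq V$ be the set of last vertices of the paths obtainable from $P$ by sequences of rotations. Call an edge of $P$ \emph{crossing} if exactly one of its ends is in $S$. The last vertex of $P$ is in $S$, so there are at most $2|S|-1$ crossing edges. We count them again by their ends outside $S$.

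First, every $y\in N_G(S)$ lies on a crossing edge; this is P\'osa's argument. Suppose not, so that neither $y$ nor its neighbours on $P$ belong to $S$. Every edge deleted by a rotation meets $S$, so $y$ has the same neighbours on all the rotated paths. One of these paths ends at a vertex adjacent to $y$. Rotating it at $y$ puts a neighbour of $y$ on $P$ into $S$, a contradiction.

Second, let $w_1,\dots,w_k$ be the vertices of $K$ in their order along $P$. A rotation at $w_j$ is always available. Rotating $P$ at $w_j$ shows that the successor of $w_j$ on $P$ lies in $S$. Rotating $P$ at $w_1$ reverses the part after $w_1$. For $j\ge2$, a further rotation at $w_j$ then shows that the predecessor of $w_j$ on $P$ lies in $S$ too. So $K$ meets at least $2k-1$ crossing edges.

Altogether $|N_G(S)|+2k-1\le2|S|-1$, and \eqref{eq:cond} forces $|S|>\alpha n$. Thus every end $v$ of a longest path forms a booster with more than $\alpha n$ vertices, each of which is again an end of a longest path. This gives at least $\alpha^2n^2/2$ boosters.
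\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Existence of the limit}

\begin{prop}\label{prop:limit}
For fixed $d\ge0$ and $G\sim G(n,d/n)$, the sequences $\E\mu(G)/n$ and $\E\mu^*(G)/n$ converge to a common limit $f(d)\in[e^{-d},1]$. The function $f$ is continuous, and if $np\to d$ then $\mu(G(n,p))/n\to f(d)$ in probability.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:limit} and \ref{lem:local}, for every $r$ the sequence $\E\mu^*(G)/n$ stays within $d/\sqrt r$ of a convergent sequence. Hence it converges, say to $f(d)$. For every fixed $\ell$, at most $n/\ell$ disjoint cycles have length at least $\ell$, and the expected number of shorter cycles is at most $\sum_{j<\ell}d^j$. So $\E\tau(G)=o(n)$, and Lemma~\ref{lem:frac} gives $\E\mu(G)/n\to f(d)$. The bounds on $f$ follow from $n_0\le\mu\le n$, and the last two assertions follow from \eqref{eq:lip} and Chebyshev's inequality.
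\end{proof}

\subsection{The first terms of \texorpdfstring{$f$}{f}}

\begin{prop}\label{prop:expansion}
The function $f$ satisfies \eqref{eq:expansion}.
\end{prop}

\begin{proof}
Since $f$ is bounded, we may assume that $d$ exceeds a large absolute constant. Fix $d$ and let $G\sim G(n,d/n)$. Let $L$ be the set of vertices of degree at most $2$, and let $S$ be a maximiser of $h$ of minimum size. By the second expression in \eqref{eq:h}, $h$ is increasing on subsets of $L$. By the first, deleting a vertex lowers $h$ by at most $2$. Hence
\begin{equation}\label{eq:sandwich}
h(L)\le2\mu^*(G)=h(S)\le h(S\cap L)+2|S\setminus L|\le h(L)+2|S\setminus L|.
\end{equation}

We first show that $|S|\le\alpha n$ with high probability. Choose $U$ with $g(S,U)=h(S)$. By the symmetry in \eqref{eq:g}, $U$ also maximises $h$, so $|U|\ge|S|$. Moreover $g(S,U)\ge h(\emptyset)=0$, so $e(S,U)\le2n$. On the other hand, between two given sets of size at least $\alpha n$ there are at least $\alpha^2n^2/3$ unordered pairs. The number of edges among these pairs is binomial with mean at least $\alpha^2dn/3\ge16n$, so by Chernoff's bound it is at most $2n$ with probability at most $e^{-2n}$. A union bound over the $4^n$ pairs of sets proves the claim.

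Next we bound $|S\setminus L|$. By minimality, every cluster $C$ of $S$ has $h(C)=h(S)-h(S\setminus C)>0$, and thus $|N(C)|\le\sum_u\min\{2,\deg(u,C)\}<2|C|$. Let $v\in S\setminus L$ and $T=\{u:\deg(u,S)\ge3\}$. Then
\[
0<h(S)-h(S\setminus\{v\})=2-\deg(v)+\deg(v,T).
\]
Since $\deg(v)\ge3$, the vertex $v$ has two neighbours in $T$, and each of them has at least two further neighbours in $S$. So either $v$ lies on a $4$-cycle, or its cluster has at least $5$ vertices. Consequently, when $|S|\le\alpha n$, we have $|S\setminus L|\le4Q+\sum_{5\le s\le\alpha n}sY_s$, where $Q$ is the number of $4$-cycles. As $\E Q\le d^4$, Lemma~\ref{lem:count} yields
\[
\limsup_{n\to\infty}\frac{\E|S\setminus L|}{n}\le\sum_{s\ge5}se^{-0.9ds}=O(e^{-4.5d}).
\]

It remains to compute the mean of $h(L)=2n_0+n_1+\sum_u(\deg(u,L)-2)^+$. In the tree of Lemma~\ref{lem:limit}, a child of the root has degree at most $2$ with probability $(1+d)e^{-d}$. So the number $Z$ of such children is Poisson with mean $\lambda=d(1+d)e^{-d}$. That lemma and \eqref{eq:sandwich} give
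\[
2f(d)=2e^{-d}+de^{-d}+\E(Z-2)^++O(e^{-4.5d}).
\]
Finally, $\E(Z-2)^+$ lies between $\pr(Z=3)=e^{-\lambda}\lambda^3/6$ and $\E\binom Z3=\lambda^3/6$. It therefore equals $\frac16d^3(1+d)^3e^{-3d}+O(d^8e^{-4d})$, which proves \eqref{eq:expansion}.
\end{proof}

\subsection{Growing average degree}

\begin{prop}\label{prop:growing}
If $d=np\to\infty$, $nde^{-d}\to\infty$ and $G\sim G(n,p)$, then with high probability $\mu(G)=(1+o(1))\frac12de^{-d}n$.
\end{prop}

\begin{proof}
The lower bound follows from $\mu\ge\frac12n_1$ and Lemma~\ref{lem:leaves}. For the upper bound, fix $\varepsilon\in(0,1)$ and put $k=\lceil\frac12e^{2\varepsilon}de^{-d}n\rceil=o(n)$. It suffices to show that $G*K_k$ is Hamiltonian with high probability, since deleting the added vertices from a Hamilton cycle partitions $V$ into at most $k$ paths.

Let $G_0\sim G(n,(d-\varepsilon)/n)$. Summing over clusters, every set $S$ of size at most $\alpha n$ in $G_0$ satisfies
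\[
2|S|-|N(S)|\le n_1+2n_0+\sum_{2\le s\le\alpha n}2sY_s .
\]
By Lemma~\ref{lem:leaves}, with high probability $n_1=(1+o(1))e^{\varepsilon}de^{-d}n$. By Lemma~\ref{lem:count}, the other terms have total expectation $O(e^{-d}n)$, so by Markov's inequality they are $o(de^{-d}n)$ with high probability. Thus with high probability $G_0$ satisfies \eqref{eq:cond} and, by Lemma~\ref{lem:path}, contains a path on $n-o(n)$ vertices. Condition on such a $G_0$.

Let $e_1,e_2,\dots$ be independent uniformly random pairs from $V$, and let $G_i=G_0\cup\{e_1,\dots,e_i\}$. Each $G_i$ inherits \eqref{eq:cond}. Call step $i$ \emph{successful} if $G_{i-1}*K_k$ is Hamiltonian or has $e_i$ as a booster. By Lemma~\ref{lem:boost}, each step is successful with probability at least $\alpha^2$, whatever happened before. So with high probability at least $\alpha^2\varepsilon n/4$ of the first $m=\lfloor\varepsilon n/3\rfloor$ steps are successful. A longest path of $G_0*K_k$ misses only $o(n)$ vertices, so it can be lengthened only $o(n)$ times. Hence $G_m*K_k$ is Hamiltonian with high probability.

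To return to $G$, take an independent $M\sim\Po\big(\frac\varepsilon n\binom n2\big)$, so that $M\ge m$ with high probability. Each pair occurs $\Po(\varepsilon/n)$ times among $e_1,\dots,e_M$, independently of the other pairs. Without the conditioning, $G_M$ is therefore distributed as $G(n,p')$ for some $p'\le p$, and the result follows by monotonicity.
\end{proof}

\subsection{Completing the proof}

Let $f$ be the function from Proposition~\ref{prop:limit}; it satisfies \eqref{eq:expansion} by Proposition~\ref{prop:expansion}. We must show that $\mu(G)/(f(d)n)\to1$ in probability. Every subsequence has a further subsequence along which $d(n)$ converges in $[0,\infty]$, so we may assume that $d(n)$ converges. If the limit is finite, we apply Proposition~\ref{prop:limit} and use that $f$ is positive and continuous. If it is infinite, then $f(d)=(1+o(1))\frac12de^{-d}$ by \eqref{eq:expansion}, and the assumption $d-\log n-\log\log n\to-\infty$ gives $nde^{-d}\to\infty$. In this case we apply Proposition~\ref{prop:growing}. \qed

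\section{Concluding remarks}

No closed form for $f$ is given in \cite{AA}, but one can be read off from the work of Salez. Let $\nu_2(G)$ be the maximum number of edges in a subgraph of $G$ with all degrees at most $2$. Then $n-\nu_2\le\mu\le n-\nu_2+\tau$, so $1-f(d)$ is the limit of $\nu_2(G(n,d/n))/n$. With $\varphi_b(s)=\pr(\Po(ds)<b)$, the case $b=2$ of \cite[Theorem 1]{Sal} then gives
\[
f(d)=\max_{0\le s\le1}\Big\{\varphi_3(s)+\varphi_3(\varphi_2(s))-\frac d2\,\varphi_2(s)\,\varphi_2(\varphi_2(s))\Big\}-1 .
\]
This formula is not used in the proof of Theorem~\ref{thm:main}.

Alon and Anastos also proved exact results, concerning the random graph process, completion to pancyclicity, and an algorithm that finds an optimal completion. Their result on the process already determines $\mu$ for $d\ge0.4\log n$. Our argument is asymptotic and does not reprove these statements. It would be interesting to know whether a sharper form of Lemma~\ref{lem:boost} can give them without the strong $4$-core.

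\end{document}
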